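\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmax}{\R_{\max}}
\newcommand{\Rmin}{\R_{\min}}
\newcommand{\Zmax}{\Z_{\max}}
\newcommand{\Nmin}{\N_{\min}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\st}{\mathsf{start}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\cnt}{\mathsf{c}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Growth Functions of Tropical Matrix Semigroups}
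\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finitely generated semigroup of tropical matrices has polynomially bounded growth. We show that, from cubic growth upwards, the growth function is otherwise almost arbitrary: for every non-decreasing, polynomially bounded function $g\geq 1$, some pair of tropical matrices generates a semigroup with growth function equivalent to $k^3g(k)$. The entries can be taken to be integers if $g$ is computable in small space. A similar result holds for upper triangular matrices, with a larger fixed power of $k$. In particular, every real number $\delta\geq 3$ is the degree of growth of a semigroup of tropical matrices. We then prove that the degrees $\delta\geq3$ which occur over the tropical integers are exactly the upper limits of computable sequences of rational numbers. Finally, we show that the degree cannot be computed, even for two integer matrices of a fixed size.
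\end{abstract}

\maketitle

\section{Introduction}

A basic problem about any class of finitely generated groups or semigroups is to determine its growth functions. For groups of polynomially bounded growth the answer is rigid: by theorems of Gromov \cite{Gromov}, Bass \cite{Bass} and Guivarc'h \cite{Guivarch}, the growth function is equivalent to $k^d$ for an integer $d$. Arbitrary semigroups lie at the other extreme. Bergman's gap theorem excludes degrees strictly between $1$ and $2$ \cite[Chapter 2]{KL}, but every larger real degree occurs, and Bell and Zelmanov \cite{BZ} have described all growth functions of semigroups up to equivalence. See \cite{GLMZ} for recent realisation theorems in more restricted classes.

Semigroups of matrices over the tropical semiring $\Rmax$ are much more constrained than arbitrary semigroups. They satisfy non-trivial identities \cite{IM}, while still including examples such as the plactic monoids of finite rank \cite{JK}. D'Alessandro and Pasku \cite{DP} proved that every finitely generated subsemigroup of $M_n(\Rmax)$ has polynomially bounded growth. Aird \cite{Aird} gave the bound $O(k^{tn^2})$, where $t$ is the rank of the group generated by the finite entries. He showed that it is attained for all $n$ and $t$, and proved the corresponding results for the monoid $UT_n(\Rmax)$ of upper triangular matrices.

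These results identify the fastest possible growth. They do not say which growth functions occur, or even whether the degree must be an integer, and several facts suggest rigidity. Groups of tropical matrices are virtually abelian \cite{Shitov}, and finitely generated torsion semigroups of tropical matrices are finite \cite{Gaubert}. The asymptotic behaviour of a max-plus automaton with non-negative integer weights is governed by a computable rational exponent \cite{CDZ}. For ordinary integer matrices, polynomial growth of the norms of products always has integer degree \cite{BCH}. As far as we are aware, no semigroup of tropical matrices with non-integer degree of growth has been recorded.

In this paper, we show that there is no such rigidity from degree three upwards. Our main result, Theorem~\ref{thm:main}, is that
\begin{quote}
\emph{for every non-decreasing, polynomially bounded $g\colon\N\to[1,\infty)$, there are two tropical matrices which generate a semigroup with growth function equivalent to $k^3g(k)$.}
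\end{quote}
The size of the matrices depends only on an exponent $d$ with $g(k)=O(k^d)$. In fact, for fixed $d$, the first matrix is a fixed permutation matrix and the second varies in a fixed one-parameter family. If $g$ is computable in small space then the entries can be taken to be integers, so that $k^\pi$ and $k^3\log\log k$, for example, are growth functions of semigroups of matrices over the tropical integers $\Zmax$. We deduce a complete description of the possible degrees of growth, over both $\Rmax$ and $\Zmax$, outside the interval $(2,3)$. That interval remains open.

The proof draws on several ideas from the theory of automata. Counter machines have been encoded in tropical automata by Almagor, Boker and Kupferman \cite{ABK} and by Colcombet, to reprove the undecidability theorem of Krob \cite{Krob}; see \cite{DGM}, where the input of the machine is also placed in a weight. Those encodings separate correct from faulty computations by a bounded margin. To control growth we need a margin of prescribed, unbounded size. The use of a real weight as an oracle is familiar from analog computation \cite{SS}. The nested counters in Section~\ref{sec:full} are related to Simon's automata of complexity $k^{1/p}$ \cite{Simon} and to the hierarchical counters of \cite{BC}. Our description of the degrees over $\Zmax$ is in the spirit of the characterisation of entropies of shifts of finite type by Hochman and Meyerovitch \cite{HM}.

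The remainder of the paper has five sections. Section~\ref{sec:prelim} fixes notation and gives a small example. In Section~\ref{sec:sim}, we construct upper triangular matrices computing a function on words whose maximum over the words of length at most $k$ grows at a prescribed rate. In Section~\ref{sec:UT}, we convert the size of this maximum into a number of distinct matrices. This realises $k^Dg(k)$ by upper triangular matrices, for an absolute constant $D$.

In Section~\ref{sec:full}, we show how to slow down any semigroup of tropical matrices, and use this to reduce $D$ to $3$ for full matrices. In Section~\ref{sec:deg}, we determine the degrees of growth which are at least $3$ and prove that the degree is not computable.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Negation is an isomorphism from $\Rmax=(\R\cup\{-\infty\},\max,+)$ to $\Rmin=(\R\cup\{\infty\},\min,+)$. All our constructions are written over $\Rmin$, so that entries can be thought of as costs. Let $\Nmin$ be the subsemiring $\N_0\cup\{\infty\}$ of $\Rmin$. Products of matrices and vectors are tropical, and $I$ is the tropical identity matrix, but arithmetic with numbers has its usual meaning. Multiplying all finite entries by a positive constant is an automorphism of $M_n(\Rmin)$, so rational entries can always be replaced by integer entries.

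For a finite subset $X$ of a semigroup, $f_X(k)$ is the number of elements which are products of between $1$ and $k$ elements of $X$. For non-decreasing functions $f,g\colon\N\to[1,\infty)$, write $f\preceq g$ if there is $C\in\N$ with $f(k)\leq Cg(Ck)$ for all $k$. We call $f$ and $g$ \emph{equivalent}, and write $f\simeq g$, if $f\preceq g\preceq f$. We say that $\gen X$ \emph{has growth} $f$ if $f_X\simeq f$, and we define its \emph{degree} to be
\[ \limsup_{k\to\infty}\frac{\log f_X(k)}{\log k}. \]
Neither notion depends on the choice of finite generating set.

Let $g\colon\N\to[1,\infty)$ be non-decreasing with $g(k)=O(k^d)$, where $d\in\N$. Then $g$ is equivalent to
\[ g_b(k)=2^{b(\lfloor\log_2k\rfloor)} \]
for some non-decreasing $b\colon\N_0\to\N_0$. We may assume that $b(m)\leq dm$, since replacing $b(m)$ by $\min(b(m),dm)$ changes it by a bounded amount. We call $g$ \emph{feasible} if $b$ can be chosen so that a Turing machine computes $b(m)$ from $m$, both in binary, in space $o(m)$. This is a mild condition, as the input has only about $\log_2m$ digits. For instance, $k^\alpha$ is feasible for $\alpha\geq0$ whenever $\alpha$ can be approximated to within $2^{-j}$ in space polynomial in $j$.

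The following example already shows that the growth need not be a power of $k$.

\begin{example}
Consider the matrices
\[
A=\begin{pmatrix}0&\infty&\infty\\ \infty&1&\infty\\ \infty&\infty&0\end{pmatrix},\qquad
B=\begin{pmatrix}1&1&\infty\\ \infty&\infty&1\\ \infty&\infty&1\end{pmatrix}.
\]
For $m\geq2$ and $\mu=\min(n_1,\dots,n_{m-1})$, we have
\[
A^iBA^{n_1}B\cdots A^{n_{m-1}}BA^j=\begin{pmatrix}m&m+j&m+\mu\\ \infty&\infty&m+i\\ \infty&\infty&m\end{pmatrix}.
\]
The shortest word giving this matrix has length $i+j+1+(m-1)(\mu+1)$. There are $\Theta(k\log k)$ pairs of positive integers with product at most $k$, and only $O(k^2)$ words of length at most $k$ contain fewer than two copies of $B$. Thus $\gen{A,B}$ has growth $k^3\log_2(2k)$.
\end{example}

A \emph{$\theta$-matrix} is a matrix in which each entry is either $\infty$ or an expression $i+j\theta$ with $i,j\in\Z$. If $X$ is a finite set of $\theta$-matrices, then $X(\theta)$ denotes the set of tropical matrices obtained by giving $\theta$ a value in $[0,1]$. For such a value, let
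\[ \Lambda_k=\{i+j\theta\colon i,j\in\Z,\ |i|,|j|\leq k\}. \]
The finite entries of a product of at most $k$ matrices from $X(\theta)$ lie in $\Lambda_{Ck}$ for some constant $C$. Throughout, constants may depend on $\theta$ and on the function being realised, but never on $k$.

We need three elementary lemmas.

\begin{lemma}\label{lem:lattice}
Let $t=1$ if $\theta$ is rational and $t=2$ otherwise. Then $|\Lambda_k|=O(k^t)$, and $|\Lambda_k\cap[0,N]|=O(k^{t-1}N)$ uniformly for $N\geq1$. If $2\leq N\leq k$, then $|\Lambda_k\cap[N/2,N]|\geq k^{t-1}\lfloor N/2\rfloor$.
\end{lemma}
\begin{proof}
If $\theta$ is rational with denominator $q$, then $\Lambda_k$ is contained in $\frac1q\Z\cap[-2k,2k]$ and contains the integers in $[-k,k]$. If $\theta$ is irrational, then the numbers $i+j\theta$ are distinct. For each $j$, at most $N+1$ of them lie in $[0,N]$. If $1\leq j\leq k$ and $N\leq k$, then at least $\lfloor N/2\rfloor$ of them lie in $[N/2,N]$, and these have $|i|\leq k$.
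\end{proof}

A \emph{matrix graph} is a finite directed graph, with loops and multiple edges allowed, together with a finite set $R_v$ of \emph{registers} for each vertex $v$ and an $R_v\times R_{v'}$ tropical matrix for each edge from $v$ to $v'$. The \emph{value} of a path consists of its two endpoints and the product of the matrices along it. We specify a matrix by its action on row vectors, that is, by saying how it updates the registers.

\begin{lemma}\label{lem:graph}
Given a matrix graph, form for each edge from $v$ to $v'$ the square matrix, indexed by the disjoint union of the sets of registers, which has the matrix of the edge in block $(v,v')$ and $\infty$ elsewhere. Let $X$ be the set of these matrices. Then $f_X(k)$ differs by a bounded amount from the number of values of paths with between $1$ and $k$ edges.
\end{lemma}
\begin{proof}
If a sequence of edges is not a path, then every entry of the corresponding product is $\infty$. Otherwise, the product has the matrix of the path in the block given by its endpoints, and $\infty$ elsewhere. This determines the value unless every entry is $\infty$, which happens for only boundedly many values.
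\end{proof}

\begin{lemma}\label{lem:two}
Let $X=\{X_0,\dots,X_{q-1}\}\subseteq M_n(\Rmin)$. Define block matrices $A$ and $B$, with blocks indexed by $\Z/q\Z$, by $A_{i,i+1}=I$ and $B_{i,0}=X_i$, all other entries being $\infty$. Then $\gen{A,B}$ has growth $f_X$.
\end{lemma}
\begin{proof}
The matrix $A^{i_0}BA^{i_1}B\cdots A^{i_m}BA^i$ has $X_{j+i_0}X_{i_1}\cdots X_{i_m}$ in block $(j,i)$ for each $j$, and $\infty$ elsewhere. Hence $f_{\{A,B\}}(k)\leq q+q^2(f_X(k)+1)$. Taking $i=0$ and considering block $(0,0)$ gives $f_{\{A,B\}}(qk)\geq f_X(k)$.
\end{proof}

\section{Simulating computations by upper triangular matrices}\label{sec:sim}

In this section, we construct a single counter machine whose behaviour is programmed by the number $\theta$. We then simulate it by upper triangular $\theta$-matrices.

\subsection{A counter machine with a real parameter}

A \emph{counter machine} with $c$ counters is a finite directed graph with an initial and a final vertex. Its edges are called \emph{instructions}, and some of them are \emph{marked}. Each instruction $e$ has an increment $\Delta(e)\in\{-1,0,1\}^c$ and a possibly empty set of \emph{guards}. A guard is an inequality $\ell(x)\leq\varepsilon$ on $x\in\Z^c$ of one of the four kinds
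\begin{equation}\label{eq:guards}
x_i\leq0,\qquad -x_i\leq-1,\qquad 2(x_2-\theta x_1)\leq0,\qquad 2(\theta x_1-x_2)\leq1.
\end{equation}
In each case $\ell$ is linear and $|\ell(x)|\leq4\|x\|_\infty$.

Let $e_1\cdots e_T$ be a path from the initial vertex to the final vertex, and put $x^{(i)}=\Delta(e_1)+\dots+\Delta(e_{i-1})$. The path is a \emph{run} if $\ell(x^{(i)})\leq\varepsilon$ for each $i$ and each guard of $e_i$. It is a \emph{near-run} if it satisfies the weaker inequalities $\ell(x^{(i)})<\varepsilon+1$. Its \emph{output} is the number of indices $i$ for which $e_i$ is marked.

We call $a\colon\N_0\to\N_0$ \emph{admissible} if it is non-decreasing and $a(m)\leq m/3$ for all $m$.

\begin{lemma}\label{lem:machine}
There is a counter machine $\cM$ with the following property. For every admissible $a$ there is an irrational $\theta\in[0,1]$, and also a rational one if $a$ is computable in space $o(m)$, such that
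\begin{enumerate}[\rm(i)]
\item every near-run of $\cM$ is a run;
\item the runs of $\cM$ can be listed as $\pi_0,\pi_1,\dots$, where $\pi_m$ has output $2^{16a(m)}$ and length $\Theta(2^{8(m-a(m))})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe a deterministic Turing machine $\cU$ which can consult a binary sequence $\omega=\omega_1\omega_2\cdots$ as an oracle. If $\omega_1=0$ then, on input $m$, it returns the number of ones before the $(m+1)$th zero of $\omega$. If $\omega$ begins with $1^j0$, where $j\geq1$, then it simulates the $j$th Turing machine on input $m$, with a constant factor overhead in space. Given $a$, we take
\[ \omega=0\,1^{a(1)-a(0)}\,0\,1^{a(2)-a(1)}\,0\cdots\qquad\text{or}\qquad\omega=1^j000\cdots, \]
where the second choice is available if the $j$th machine computes $a$ in space $o(m)$. Note that $a(0)=0$. With either choice, $\cU$ returns $a(m)$ using space $o(m)$, and hence in $2^{o(m)}$ steps, and it only consults $\omega_i$ for $i\leq2m+O(1)$.

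Let $\theta=\sum_{i\geq1}\theta_i5^{-i}$, where $\theta_i\in\{0,1,2\}$ and $\theta_i\equiv\omega_i\pmod2$. For the first choice of $\omega$ there are uncountably many such numbers, and we take an irrational one. For the second we take $\theta_i=\omega_i$, so that $\theta$ is rational.

Using the first two kinds of guard, a counter machine can follow any deterministic program made of increments, decrements and zero tests. In particular, it can multiply or divide a counter by a constant in time linear in its value. By storing the two halves of the tape as integers, it can therefore simulate a step of $\cU$ on $S$ tape cells in $2^{O(S)}$ steps \cite{Minsky}.

To find $\omega_i$, the machine puts $5^i$ in the counter $x_1$, increments the empty counter $x_2$ an arbitrary number of times, and passes through an instruction carrying the last two guards in \eqref{eq:guards}. Let $y=\sum_{l\leq i}\theta_l5^{i-l}$, so that $0\leq5^i\theta-y\leq\frac12$. If $x_2=y$, then both guards hold. If $x_2\geq y+1$ then $2(x_2-\theta x_1)\geq1$, and if $x_2\leq y-1$ then $2(\theta x_1-x_2)\geq2$. Thus a wrong guess violates a guard by at least $1$. The machine then empties $x_1$ and $x_2$, finding $\theta_i$ as the residue of $x_2$ modulo $5$. With the correct guess, this takes $O(5^i)$ steps.

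The machine $\cM$ starts by incrementing a counter an arbitrary number $m$ of times. It then simulates $\cU$ to find $a(m)$, which takes $2^{o(m)}5^{2m}=O(2^{5m})$ steps. Next, it computes $2^{16a(m)}$ by repeated doubling and empties this counter, the decrements here being the only marked instructions. Finally, it computes $2^{8(m-a(m))}$ by repeated doubling and stops. The last stage takes $\Theta(2^{8(m-a(m))})$ steps. It dominates the others, because
\[ 8(m-a(m))\geq 16m/3\geq\max(5m,16a(m)). \]
This proves (ii).

For (i), suppose that a near-run violates a guard, and consider the first instruction at which this happens. The guard is not of the first two kinds, as these have integer coefficients. The program has been followed correctly so far, so the violation comes from a wrong guess for $y$. But then some guard is violated by at least $1$, a contradiction.
\end{proof}

We fix this machine $\cM$. We may assume that every run has length at least $2$. By adding a counter which every instruction increments, we may also assume that $\Delta(e)\neq0$ for all $e$.

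\subsection{Triangular functions}

Let $\Sigma$ be a finite alphabet. We call $h\colon\Sigma^*\to\R\cup\{\infty\}$ \emph{triangular} if $h(w)=\lambda M(w)\rho$ for a monoid morphism $M\colon\Sigma^*\to UT_n(\Rmin)$, a row vector $\lambda$ and a column vector $\rho$, both with entries in $\{0,\infty\}$. We call $h$ \emph{additive} if $h(w)$ is the sum of the values of $h$ on the letters of $w$.

\begin{lemma}\label{lem:pattern}
The minimum of finitely many triangular functions is triangular. If $\phi_0,\dots,\phi_j$ are additive and $\psi_1,\dots,\psi_j\colon\Sigma\to\R\cup\{\infty\}$, then the function sending $w$ to the minimum of
\[ \phi_0(w_0)+\psi_1(y_1)+\phi_1(w_1)+\dots+\psi_j(y_j)+\phi_j(w_j), \]
over all factorisations $w=w_0y_1w_1\cdots y_jw_j$ with $y_1,\dots,y_j\in\Sigma$, is triangular.
\end{lemma}
\begin{proof}
For the first statement, use block diagonal matrices. For the second, index the rows and columns by $0,\dots,j$. Put $M(y)_{ii}=\phi_i(y)$ and $M(y)_{i-1,i}=\psi_i(y)$, and let all other entries be $\infty$. The function is then $M(w)_{0j}$.
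\end{proof}

For an admissible $a$, define the non-decreasing function
\begin{equation}\label{eq:N}
N(k)=2^{16a(m)}\qquad\text{for }2^{16m}\leq k<2^{16(m+1)}.
\end{equation}
Note that $1\leq N(k)\leq k^{1/3}$.

The next proposition is the key step. A run is written down with every increment magnified by a large factor $U$. The magnified increments are allowed to be inexact, but each error has to be covered by slack letters, and the total slack has to be small compared with $U$. All of these conditions are linear, and a correct run can satisfy them with a wide margin.

\begin{proposition}\label{prop:h}
There are a finite alphabet $\Sigma$, upper triangular $n_0\times n_0$ $\theta$-matrices $M(y)$ for $y\in\Sigma$, and vectors $\lambda,\rho,\rho'$ with entries in $\{0,\infty\}$, such that the functions
\[ h(w)=\lambda M(w)\rho\qquad\text{and}\qquad\chi(w)=\lambda M(w)\rho' \]
have the following property. Let $a$ be admissible, $\theta$ be as in Lemma~\ref{lem:machine}, and $N$ be as in \eqref{eq:N}. Then there is $C\in\N$ such that, for all $k\in\N$,
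\begin{enumerate}[\rm(i)]
\item if $|w|\leq k$, then $\chi(w)\in\N_0$, $h(w)\in\Lambda_{Ck}$ and $h(w)\leq N(Ck)$;
\item if $H\in\Lambda_k$ with $H\leq N(k)$, and $j\in\{0,\dots,k\}$, then there is a word $w$ with $|w|\leq Ck$, $h(w)=H$ and $\chi(w)=j$.
\end{enumerate}
\end{proposition}
\begin{proof}
The alphabet consists of the instructions of $\cM$ and a set $\Gamma$ of auxiliary letters. We use additive functions $U,\sigma,\chi,\xi,V_1,\dots,V_c$, which vanish on instructions. There is one letter in $\Gamma$ for each of the following contributions:
\[ 1\text{ to }U,\quad 1\text{ to }\sigma,\quad 1\text{ to }\chi,\quad \pm1\text{ to }\xi,\quad \pm\theta\text{ to }\xi,\quad \pm1\text{ to }V_j\ \ (1\leq j\leq c). \]
Each such letter contributes $0$ to the other functions. Write $V=(V_1,\dots,V_c)$, and let $O_{\cM}(w)$ be the number of occurrences of marked instructions in $w$. We call $w$ \emph{well formed} if
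\[ w=e_1v_1e_2\cdots v_{T-1}e_T, \]
where $v_i\in\Gamma^*$ and $e_1\cdots e_T$ is a path from the initial vertex of $\cM$ to its final vertex. Define $h(w)$ to be the minimum of the following terms:
\begin{enumerate}[(H1)]
\item $0$, if $w$ is non-empty and not well formed;
\item $O_{\cM}(w)$;
\item $U(w)-8\sigma(w)$;
\item $\sigma(v)-O_{\cM}(w)\pm\bigl(V_j(v)-\Delta_j(e)U(w)\bigr)$, for both signs, each $j$, and each factor $eve'$ of $w$ in which $e,e'$ are instructions and $v\in\Gamma^*$;
\item $(2\varepsilon+1)U(w)-2\ell(V(w'))$, for each prefix $w'e$ of $w$ and each guard $\ell(x)\leq\varepsilon$ of the instruction $e$;
\item $\xi(w)$.
\end{enumerate}

We check that Lemma~\ref{lem:pattern} applies. The terms (H2), (H3) and (H6) are additive. For a fixed $e$ and a fixed choice of sign and $j$, or of guard, the minima of the terms (H4) and (H5) have the form in that lemma; the value $\infty$ is used to restrict the letters in each factor. A non-empty word fails to be well formed exactly when its first letter is not an instruction leaving the initial vertex, or its last letter is not an instruction entering the final vertex, or it has a factor $eve'$ with $v\in\Gamma^*$ such that $ee'$ is not a path. Each of these conditions has the form in the lemma, with values $0$ and $\infty$. So $h$ is triangular, and the resulting matrices are $\theta$-matrices. Adjoining a $1\times1$ diagonal block for $\chi$ gives $M$, $\lambda$, $\rho$ and $\rho'$.

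(i) The value $h(w)$ is finite by (H2), and hence lies in $\Lambda_{Ck}$. For the inequality we may suppose that $h(w)>0$. Then $w$ is well formed, by (H1) and (H2). Write $U=U(w)$. By (H4),
\begin{equation}\label{eq:slack}
\sigma(v_i)>O_{\cM}(w)+\|V(v_i)-U\Delta(e_i)\|_\infty\qquad(1\leq i<T),
\end{equation}
and by (H3), $0\leq\sigma(w)<U/8$. Let $w'$ be the prefix of $w$ preceding $e_i$. Summing \eqref{eq:slack} gives $\|V(w')-Ux^{(i)}\|_\infty<U/8$. Hence, for each guard of $e_i$,
\[ U\ell(x^{(i)})<\ell(V(w'))+U/2<(\varepsilon+1)U, \]
where the second inequality comes from (H5). Thus $e_1\cdots e_T$ is a near-run, and by Lemma~\ref{lem:machine} it is $\pi_m$ for some $m$. In particular, $O_{\cM}(w)=2^{16a(m)}$.

Now \eqref{eq:slack} gives $U>8(T-1)O_{\cM}(w)$. Choosing $j$ with $\Delta_j(e_i)\neq0$, it also gives $|v_i|\geq\sigma(v_i)+|V_j(v_i)|\geq U$. Therefore, for a suitable constant $C$,
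\[ k\geq(T-1)U\geq2T^2\,2^{16a(m)}\geq2^{16m}/C, \]
and so $h(w)\leq O_{\cM}(w)=N(2^{16m})\leq N(Ck)$.

(ii) Let $2^{16m}\leq k<2^{16(m+1)}$, write $\pi_m=e_1\cdots e_T$, and put $N=N(k)$ and $U=16TN$. Let $v_i$ be a shortest word over $\Gamma$ with $\sigma(v_i)=2N$ and $V(v_i)=U\Delta(e_i)$, and put $w=e_1v_1\cdots v_{T-1}e_T$. Insert $U+O(k)$ further letters into $v_1$ so that $U(w)=U$, $\xi(w)=H$ and $\chi(w)=j$. Then
\[ |w|=O(TU+k)=O(T^2N+k)=O(k). \]
There is no term (H1). The terms (H2) and (H4) equal $N$, the term (H3) equals $16N$, and the terms (H5) are at least $U$, since $\pi_m$ is a run. As $H\leq N$, we conclude that $h(w)=\xi(w)=H$.
\end{proof}

\section{Growth of upper triangular matrix semigroups}\label{sec:UT}

We now use $h$ as an upper limit on several independent counts. Each count then has about $N(k)$ possible values, and it contributes this factor to the growth function.

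\begin{theorem}\label{thm:UT}
There is an integer $D\geq3$ with the following property. For each $d\in\N$ there is a finite set $X$ of upper triangular $\theta$-matrices such that, for every non-decreasing $g\colon\N\to[1,\infty)$ with $g(k)=O(k^d)$, there is $\theta\in[0,1]$ for which $\gen{X(\theta)}$ has growth $k^Dg(k)$. If $g$ is feasible, then $\theta$ can be taken to be rational.
\end{theorem}
\begin{proof}
We use the notation of Proposition~\ref{prop:h}, and put
\[ P=2n_0^2,\qquad D=2P+2,\qquad r=3d+5. \]
We define a matrix graph with vertices $0,1,\dots,r+1$ and the following registers and loops.
\begin{itemize}
\item Vertex $0$ has registers $\alpha_0,\dots,\alpha_P$. For each $1\leq i\leq P$ it has a loop which adds $1$ to $\alpha_i$.
\item Each vertex $l\in\{1,\dots,r\}$ has registers $z,y_0,\dots,y_r$ and a row $\bq$ of $n_0$ further registers. For each $u\in\Sigma$ it has a loop which replaces $\bq$ by $\bq M(u)$.
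\item Vertex $r+1$ has registers $y_0,\dots,y_r,\beta_1,\dots,\beta_P$. For each $1\leq i\leq P$ it has a loop which adds $1$ to $\beta_i$.
\end{itemize}
The loops leave all other registers unchanged. There is also one edge from $l$ to $l+1$ for each $0\leq l\leq r$. For $l=0$, it sets $z=\min_i\alpha_i$, then $\bq=z+\lambda$, and $y_j=\infty$ for all $j$. Here $z+\lambda$ is obtained by adding $z$ to every entry of $\lambda$. For $l\geq1$, the edge first makes the replacements
\[ y_l\mapsto\min(y_l,\bq\rho,\bq\rho'),\qquad y_j\mapsto\min(y_j,\bq\rho)\quad(j\neq l). \]
If $l<r$, it then keeps $z$ and resets $\bq$ to $z+\lambda$. If $l=r$, it copies the new value of $y_0$ into every $\beta_i$.

Let $X$ be the set of $\theta$-matrices given by Lemma~\ref{lem:graph}. The matrices of the loops are upper triangular and all other edges go forwards, so the matrices in $X$ are upper triangular.

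Let $g\simeq g_b$, where $b$ is non-decreasing and $b(m)\leq dm$. Put $t=1$ if $g$ is feasible, choosing $b$ to be computable in space $o(m)$, and put $t=2$ otherwise. Define
\begin{equation}\label{eq:a}
a(m)=\left\lfloor\frac{b(16m)+16(3-t)m}{16(r+1)}\right\rfloor.
\end{equation}
As $r+1=3(d+2)$, the function $a$ is admissible. Choose $\theta$ by Lemma~\ref{lem:machine}, rational if $t=1$ and irrational if $t=2$. The non-decreasing functions $N(k)^{r+1}$ and $k^{3-t}g_b(k)$ agree up to a bounded factor at each $k=2^{16m}$, so
\begin{equation}\label{eq:Ng}
N(k)^{r+1}\simeq k^{3-t}g(k).
\end{equation}
In particular, $k=O(N(k)^{r+1})$. By \eqref{eq:Ng} and Lemma~\ref{lem:graph}, it suffices to show that the number of values of paths of length at most $k$ is equivalent to $k^{2P+t-1}N(k)^{r+1}$.

Call a path a \emph{transit} if its first and last edges are not loops. Consider a transit from $l_1$ to $l_2$ with $l_2>l_1+1$, and let $w_l\in\Sigma^*$ be the word spelt by its loops at $l$, for $l_1<l<l_2$. Put
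\[
H=\min_{l_1<l<l_2}h(w_l),\qquad
H_j=\begin{cases}\min(H,\chi(w_j))&\text{if }l_1<j<l_2,\\ H&\text{otherwise,}\end{cases}
\]
for $0\leq j\leq r$. Note that $H_0=H$. On each arrival at a vertex $l\in\{1,\dots,r\}$ we have $\bq=z+\lambda$. So the effect of the transit, after its first edge, is to replace each $y_j$ by $\min(y_j,z+H_j)$, and then either to restore $\bq=z+\lambda$ or to copy $y_0$ into the $\beta_i$. Hence the value of the transit depends only on $l_1$, $l_2$ and $(H_0,\dots,H_r)$.

For the upper bound, consider transits of length at most $k$. By Proposition~\ref{prop:h}(i), $H\in\Lambda_{Ck}$ and $H\leq N(Ck)$. If $H\leq0$, then $H_j=H$ for all $j$, which gives $O(k^t)$ values. Otherwise, Lemma~\ref{lem:lattice} gives $O(k^{t-1}N(Ck))$ possibilities for $H$, and each of $H_1,\dots,H_r$ is either $H$ or an integer in $[0,N(Ck)]$. So these transits have
\[ O\bigl(k^t+k^{t-1}N(Ck)^{r+1}\bigr)=O\bigl(k^{t-1}N(Ck)^{r+1}\bigr) \]
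values. Products of at most $k$ loops at a given vertex have $O(k^P)$ values. This is clear at $0$ and $r+1$, and at the other vertices it follows from $|\Lambda_{Ck}|=O(k^2)$ and the choice of $P$. Every path consists either of loops alone, or of loops, a transit, and further loops. Thus paths of length at most $k$ have $O(k^{2P+t-1}N(Ck)^{r+1})$ values.

For the lower bound, let $k$ be large enough that $N=N(k)\geq2$. Choose $H\in\Lambda_k\cap[N/2,N]$, integers $j_1,\dots,j_r\in[0,N/2]$, and integers $s_i,s_i'\in[0,k]$ for $1\leq i\leq P$. By Proposition~\ref{prop:h}(ii), there are words $w_1,\dots,w_r$ of length at most $Ck$ with $h(w_l)=H$ and $\chi(w_l)=j_l$. Consider the path from $0$ to $r+1$ which adds $s_i$ to $\alpha_i$, reads $w_l$ at each vertex $l$, and adds $s_i'$ to $\beta_i$. It has length $O(k)$, and the entries of its matrix in positions
\[ (\alpha_0,y_0),\quad(\alpha_0,y_l),\quad(\alpha_i,y_0),\quad(\alpha_0,\beta_i) \]
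are $H$, $j_l$, $s_i+H$ and $H+s_i'$ respectively. Distinct choices therefore give distinct values. By Lemma~\ref{lem:lattice}, the number of choices is at least a positive constant times $k^{2P+t-1}N^{r+1}$.
\end{proof}

\begin{corollary}\label{cor:UTZ}
For each $d\in\N$ there is $n\in\N$ such that, for every feasible $g$ with $g(k)=O(k^d)$, some finitely generated subsemigroup of $UT_n(\Zmax)$ has growth $k^Dg(k)$.
\end{corollary}
\begin{proof}
Take $\theta$ rational in Theorem~\ref{thm:UT}, clear denominators and negate.
\end{proof}

\section{Growth of full matrix semigroups}\label{sec:full}

In this section, we reduce the exponent $D$ to $3$. We do this with a general construction in which a product of $m$ generators is only remembered if the generators are spread out in a word of length about $m^p$.

\subsection{Slowing down a semigroup}

Fix an integer $p\geq2$, put $s=p-1$, and let $X\subseteq M_n(\Rmin)$ be finite and non-empty. Choose $c_0\in\N$ such that every finite entry of every matrix in $X$ is at least $1-c_0$. For each $Z\in X\cup\{I\}$, take the block diagonal matrix with blocks $Z$ and $(0)$, and add $c_0$ to every entry. Let $\tilde X$ be the set of these matrices, and let $Q$ be the set of $n+1$ indices for their rows and columns.

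There is $c_1\in\N$ such that the finite entries of any product of $m$ matrices from $\tilde X$ lie in $[m,c_1m]$. Such a product determines $m$, through its last diagonal entry. For fixed $m\geq1$, the number of these products is $f_X(m)$ or $f_X(m)+1$.

We consider words over the alphabet $\{a_1,\dots,a_s\}\cup\tilde X$. The letter $a_l$ has \emph{level} $l$, and the letters in $\tilde X$ have level $p$. We define an automaton with states $\st,\fin,\cnt_1,\dots,\cnt_s$ and the elements of $Q$. On reading a letter $y$ of level $L$, it can make the following moves.
\begin{itemize}
\item It can stay at $\st$, or stay at $\fin$, at cost $0$.
\item It can stay at $\cnt_l$ at cost $0$ if $L<l$, and at cost $1$ if $L=l$.
\item If $L>l$, it can move from $\st$ to $\cnt_l$, or from $\cnt_l$ to $\fin$, at cost $0$.
\item If $L\leq s$, it can stay at any $q\in Q$ at cost $0$. If $L=p$, it can move from $q\in Q$ to $q'\in Q$ at cost $y_{qq'}$.
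\end{itemize}
In addition, at any time and without reading a letter, it can move at cost $0$ from any state to $\st$, and from $\fin$ to any state.

For a non-empty word $w$, let $\Phi(w)_{uv}$ be the least cost of a walk from $u$ to $v$ which reads $w$. Then $\Phi$ is a semigroup morphism into $M_{n+p+2}(\Rmin)$. Let $Y$ be the set of images of the letters under $\Phi$.

For $1\leq l\leq s$, an \emph{$l$-block} of $w$ is a possibly empty factor which consists of letters of level at most $l$ and lies between two letters of level greater than $l$. We use the following notation.
\begin{itemize}
\item $\mu(w)$ is the least number of occurrences of $a_l$ in an $l$-block, taken over all $l$ and all $l$-blocks. If there are no blocks, then $\mu(w)=\infty$.
\item $i_l(w)$ and $j_l(w)$ are the numbers of occurrences of $a_l$ in the longest prefix and the longest suffix of $w$, respectively, which have no letter of level greater than $l$.
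\item $\bar w$ is the product, in order, of the letters of $w$ lying in $\tilde X$. If there are none, then $\bar w=I$.
\end{itemize}

We first show that $\mu(w)$ truncates all the information held by $\Phi(w)$.

\begin{lemma}\label{lem:entries}
Let $\mu=\mu(w)$. Then $\Phi(w)$ is determined by $\mu$, the highest level of a letter in $w$, and the numbers
\[ \min(\mu,i_l(w)),\qquad\min(\mu,j_l(w)),\qquad\min(\mu,\bar w_{qq'}), \]
for $1\leq l\leq s$ and $q,q'\in Q$. Moreover,
\[ \Phi(w)_{\st,\fin}=\mu\qquad\text{and}\qquad\Phi(w)_{qq'}=\min(\mu,\bar w_{qq'}), \]
and if $w$ has a letter of level greater than $l$, then
\[ \Phi(w)_{\cnt_l,\fin}=\min(\mu,i_l(w))\qquad\text{and}\qquad\Phi(w)_{\st,\cnt_l}=\min(\mu,j_l(w)). \]
\end{lemma}
\begin{proof}
Put $\alpha_{\fin}=\beta_{\st}=0$ and $\gamma_{qq'}=\bar w_{qq'}$ for $q,q'\in Q$. If $w$ has a letter of level greater than $l$, put $\alpha_{\cnt_l}=i_l(w)$ and $\beta_{\cnt_l}=j_l(w)$. If it does not, put $\gamma_{\cnt_l,\cnt_l}=i_l(w)$. Let all other $\alpha_u$, $\beta_v$ and $\gamma_{uv}$ be $\infty$. It suffices to show that
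\[ \Phi(w)_{uv}=\min(\mu,\alpha_u,\beta_v,\gamma_{uv}). \]
Each of these four costs is attained if it is finite. For the first three, this uses the free moves to $\st$ and from $\fin$, and the fact that the automaton can wait at these two states at no cost.

Conversely, consider a walk from $u$ to $v$ reading $w$, and recall that all costs are non-negative. If the walk visits $\st$ and later visits $\fin$, then in between it reads an entire $l$-block at some state $\cnt_l$, so it costs at least $\mu$. If it visits $\fin$ without having visited $\st$, then either $u=\fin$, or $u=\cnt_l$ and the walk stays there until the first letter of level greater than $l$. So it costs at least $\alpha_u$. If it visits $\st$ but never $\fin$, then considering its last visit to $\st$ shows in the same way that it costs at least $\beta_v$. If it visits neither, then it stays in $Q$ or at a single $\cnt_l$, and costs at least $\gamma_{uv}$.
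\end{proof}

\begin{lemma}\label{lem:ends}
Let $\mu\in\N_0$ and $\nu=\mu+1$. If $\mu(w)=\mu$ and $1\leq l\leq p$, then any two letters of level at least $l$ in $w$ are at least $\nu^{l-1}$ positions apart. As $w$ ranges over the words of length at most $k$ with $\mu(w)=\mu$, the tuple $\bigl(\min(\mu,i_l(w))\bigr)_{1\leq l\leq s}$ takes at most $\min(\nu^s,3^sk)$ values. The same holds with $j_l$ in place of $i_l$.
\end{lemma}
\begin{proof}
The first statement is trivial for $l=1$. Two successive letters of level at least $l+1$ enclose an $l$-block, and so have at least $\nu-1$ copies of $a_l$ between them. The statement follows by induction.

Hence $i_l(w)\leq1+k/\nu^{l-1}$, and the $l$th coordinate of the tuple takes at most $\min(\nu,2+k/\nu^{l-1})$ values. This gives the bound $\nu^s$. Now let $l_0\leq s$ be maximal with $\nu^{l_0-1}\leq k$. The number of values of the $l$th coordinate is at most $\nu$ for $l<l_0$, at most $3k/\nu^{l_0-1}$ for $l=l_0$, and at most $3$ for $l>l_0$. The product of these bounds is at most $3^sk$. The argument for $j_l$ is symmetric.
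\end{proof}

\begin{proposition}\label{prop:slow}
Suppose that $\gen X$ has growth $G$, where $G(k)/k^3$ is non-decreasing. Then $\gen Y$ has growth $k^3+k^2G(\lceil k^{1/p}\rceil)$.
\end{proposition}
\begin{proof}
For the upper bound, let $w$ be a word of length at most $k$ with $m$ letters from $\tilde X$, and write $\mu=\mu(w)$ and $\nu=\mu+1$. We count the possible matrices $\Phi(w)$ using Lemmas~\ref{lem:entries} and~\ref{lem:ends}.

If $\mu=\infty$, then $w$ has no $1$-block, so it has at most one letter other than $a_1$. There are $O(k^2)$ such words. Otherwise $\mu\leq k$. If $m\geq\mu$, then $\min(\mu,\bar w_{qq'})=\mu$ for all $q,q'$, and if $m\leq1$, then there are boundedly many possibilities for $\bar w$. In these two cases there are $O(k)$ possibilities for $\mu$ and for each of the two tuples in Lemma~\ref{lem:ends}, which gives $O(k^3)$ matrices.

There remain the words with $2\leq m<\mu$. Put $\kappa=\lceil(2k)^{1/p}\rceil$. By Lemma~\ref{lem:ends}, $(m-1)\nu^s\leq k$, so
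\[ m\leq m_\nu:=\min(\nu,\kappa^p/\nu^s)\leq\kappa. \]
By the hypothesis on $G$, there is a constant $C$ such that
\[ f_X(m)+1\leq CG(Cm)\leq C(m/\kappa)^3G(C\kappa). \]
So, for a given $\nu$, there are at most $Cm_\nu^4\kappa^{-3}G(C\kappa)$ possibilities for $\bar w$, and at most $\nu^{2s}$ for the two tuples. Splitting the sum at $\nu=\kappa$, we find that
\[ \sum_{\nu\geq1}\nu^{2s}m_\nu^4\leq\kappa^{2s+5}+\kappa^{2s+4}\sum_{\nu>\kappa}(\kappa/\nu)^{2s}\leq2\kappa^{2s+5}. \]
These words therefore give $O(\kappa^{2s+2}G(C\kappa))=O(k^2G(C\kappa))$ matrices, which proves the upper bound.

For the lower bound, let $y$ be a letter of level $2$. By Lemma~\ref{lem:entries}, the words $a_1^iya_1^\mu ya_1^j$ with $0\leq i,j\leq\mu$ have distinct images under $\Phi$. Hence $k^3\preceq f_Y(k)$.

Next, given $\mu\in\N$, let $B_0$ be the empty word and $B_l=B_{l-1}(a_lB_{l-1})^\mu$ for $1\leq l\leq s$. Then $B_s$ is a palindrome of length $\nu^s-1$. By induction, for any $i_1,\dots,i_s\in\{0,\dots,\mu\}$, the word
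\[ (a_1B_0)^{i_1}(a_2B_1)^{i_2}\cdots(a_sB_{s-1})^{i_s} \]
is a suffix of $B_s$. Let $B'$ be this suffix, and let $B''$ be the reverse of the suffix given by $j_1,\dots,j_s\in\{0,\dots,\mu\}$. For $m\geq2$ and $x_1,\dots,x_m\in\tilde X$, put
\[ w=B'x_1B_sx_2B_s\cdots B_sx_mB''. \]
Every $l$-block of $w$ is a copy of $B_l$, and there is at least one block. Thus $\mu(w)=\mu$, $i_l(w)=i_l$, $j_l(w)=j_l$ and $\bar w=x_1\cdots x_m$.

Now fix an integer $\kappa\geq2$, and let $\kappa\leq m\leq2\kappa$ and $2c_1\kappa<\mu\leq3c_1\kappa$. Then $|w|=O(\kappa^p)$, and all finite entries of $\bar w$ are less than $\mu$. By Lemma~\ref{lem:entries}, the matrix $\Phi(w)$ determines $\mu$, the $i_l$, the $j_l$ and $\bar w$, and hence also $m$. There are at least $\kappa$ choices for each of $\mu$, $m$, $i_l$ and $j_l$, and for each $m$ there are at least $f_X(\kappa)$ choices for $\bar w$. So $f_Y(C'\kappa^p)\geq\kappa^{2p}f_X(\kappa)$ for some constant $C'$, which gives $k^2G(\lceil k^{1/p}\rceil)\preceq f_Y(k)$.
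\end{proof}

\begin{remark}
This proposition alone gives small examples of non-integer degree. Let $p=2$, and let $X$ consist of the three diagonal $3\times3$ matrices with one diagonal entry $1$ and the others $0$. Then $Y$ consists of five matrices in $M_7(\Nmin)$, and $\gen Y$ has growth $k^{7/2}$.
\end{remark}

\subsection{Realising growth functions}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For each $d\in\N$ there are a permutation matrix $A$ and a $\theta$-matrix $B$ of the same size, with non-negative entries for all $\theta\in[0,1]$, which have the following property. For every non-decreasing $g\colon\N\to[1,\infty)$ with $g(k)=O(k^d)$, there is $\theta\in[0,1]$ such that $\gen{A,B(\theta)}$ has growth $k^3g(k)$. If $g$ is feasible, then $\theta$ can be taken to be rational.
\end{theorem}
\begin{proof}
Let $X$ be the set given by Theorem~\ref{thm:UT} for the exponent $dD$. Construct $Y$ from $X$ as above, with $p=D$ and with one value of $c_0$ which works for all $\theta\in[0,1]$. By the proof of Lemma~\ref{lem:entries}, each entry of a matrix in $Y$ is $0$, $1$, $\infty$ or a fixed entry of a matrix in $\tilde X$. So $Y$ is a set of $\theta$-matrices with non-negative entries. Let $A$ and $B$ be obtained from $Y$ by Lemma~\ref{lem:two}.

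Given $g$, the function $g(k^D)$ is non-decreasing and $O(k^{dD})$. If $g\simeq g_b$, then $g(k^D)\simeq g_{b'}(k)$, where $b'(m)=b(Dm)$. In particular, $g(k^D)$ is feasible if $g$ is. By Theorem~\ref{thm:UT}, there is $\theta$, rational if $g$ is feasible, such that $\gen{X(\theta)}$ has growth $G(k)=k^Dg(k^D)$. Since $D\geq3$, Proposition~\ref{prop:slow} applies. Thus $\gen{Y(\theta)}$, and hence $\gen{A,B(\theta)}$, has growth
\[ k^3+k^2G(\lceil k^{1/D}\rceil)\simeq k^3g(k).\qedhere \]
\end{proof}

Negating the entries, and clearing denominators when $\theta$ is rational, we obtain the following.

\begin{corollary}\label{cor:main}
For each $d\in\N$ there is $n\in\N$ such that, for every non-decreasing $g\colon\N\to[1,\infty)$ with $g(k)=O(k^d)$, some two-generated subsemigroup of $M_n(\Rmax)$ has growth $k^3g(k)$. If $g$ is feasible, then there are such subsemigroups in both $M_n(\Zmax)$ and $M_n(\Nmin)$.
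\end{corollary}

\begin{remark}
The finite entries in Theorem~\ref{thm:main} generate a group of rank at most $2$. This rank cannot be lowered. Entries generating a group of rank at most $1$ can be rescaled to integers, so they give only countably many growth functions.
\end{remark}

\begin{remark}\label{rem:effective}
In the feasible case, $\theta$ can be computed from a program which computes $b$ in space $o(m)$, where $g\simeq g_b$ and $b(m)\leq dm$. Indeed, formula \eqref{eq:a}, applied to $b'$, gives a program for $a$, and $\theta=5^{-1}+\dots+5^{-j}$, where $j$ is the index of that program.
\end{remark}

\section{Degrees of growth}\label{sec:deg}

We finish by applying our results to the degree. Over $\Rmax$, every value from $3$ upwards occurs, and the upper limit in the definition need not be a limit.

\begin{corollary}\label{cor:real}
For all real numbers $3\leq\delta'\leq\delta$, there is a pair $X$ of tropical matrices with
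\[ \liminf_{k\to\infty}\frac{\log f_X(k)}{\log k}=\delta'\qquad\text{and}\qquad\limsup_{k\to\infty}\frac{\log f_X(k)}{\log k}=\delta. \]
If $\delta'=\delta$, then $X$ can be chosen so that $f_X(k)=\Theta(k^\delta)$.
\end{corollary}
\begin{proof}
Let $k_1=1$ and $k_{i+1}=2^{k_i}$. Apply Corollary~\ref{cor:main} to the function given by $g(k)=k^{\delta'-3}k_i^{\delta-\delta'}$ for $k_i\leq k<k_{i+1}$. Both limits are invariant under equivalence.
\end{proof}

Over $\Zmax$ the growth function is computable, and this is the only further restriction on the degree.

\begin{theorem}\label{thm:degrees}
For a real number $\delta\geq3$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\delta$ is the degree of a finitely generated subsemigroup of $M_n(\Zmax)$ for some $n$;
\item $\delta$ is the degree of a two-generated subsemigroup of $M_n(\Nmin)$ for some $n$;
\item $\delta$ is the upper limit of a computable sequence of rational numbers.
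\end{enumerate}
If $\delta\geq D$, then these hold if and only if $\delta$ is the degree of a finitely generated subsemigroup of $UT_n(\Zmax)$ for some $n$.
\end{theorem}
\begin{proof}
Negation shows that (ii) implies (i). If $X\subseteq M_n(\Zmax)$ is finite, then $f_X$ is computable. So, for each $k\geq2$, we can compute a rational number within $1/k$ of $\log f_X(k)/\log k$. Thus (i) implies (iii).

Suppose that (iii) holds, and choose an integer $d>\delta-3$. Subtracting $3$ and truncating, we obtain a computable sequence of rationals in $[0,d]$ with upper limit $\delta-3$. Fix a Turing machine which prints this sequence, completing at most one term in each step. For $j\in\N$, let $q(j)$ be the last term completed within $\lfloor\log_2j\rfloor$ steps, or $0$ if there is none. Apart from some initial zeros, the sequence $q(1),q(2),\dots$ is the original one with each term repeated a finite, positive number of times. So it also has upper limit $\delta-3$. Put $b(0)=0$ and
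\[ b(m)=\max_{1\leq j\leq m}\lfloor j\,q(j)\rfloor\qquad(m\geq1). \]
Then $b$ is non-decreasing, satisfies $b(m)\leq dm$, and is computable in space polynomial in $\log m$.

We have $b(m)\geq\lfloor m\,q(m)\rfloor$. On the other hand, for each $\eta>0$, there is $j_0$ such that $q(j)\leq\delta-3+\eta$ for $j\geq j_0$, and so $b(m)\leq\max(dj_0,(\delta-3+\eta)m)$. Hence $\limsup b(m)/m=\delta-3$. Applying Corollary~\ref{cor:main} to the feasible function $g_b$ gives (ii).

For the last statement, replace $3$ by $D$ and use Corollary~\ref{cor:UTZ}.
\end{proof}

In particular, two integer matrices can generate a semigroup whose degree is not a computable number. An example of such a degree is $3+\sum_{j\in K}2^{-j}$, where $K\subseteq\N$ is the halting set. Moreover, the degree cannot be found algorithmically even when it is known to be one of two integers.

\begin{corollary}
For each $d\in\N$ there is $n\in\N$ such that no algorithm solves the following problem: given two matrices in $M_n(\Zmax)$ which generate a semigroup of growth either $k^3$ or $k^{3+d}$, decide which is the case.
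\end{corollary}
\begin{proof}
Given a Turing machine, put $b(m)=dm$ if it halts on the empty input within $\log_2(m+1)$ steps, and $b(m)=0$ otherwise. Then $b$ is non-decreasing and computable in space $O(\log m)$. We have $g_b\simeq k^d$ if the machine halts, and $g_b=1$ if it does not. By Theorem~\ref{thm:main} and Remark~\ref{rem:effective}, we can compute two integer matrices, of size depending only on $d$, which generate a semigroup of growth $k^3g_b(k)$. An algorithm for the stated problem would therefore solve the halting problem.
\end{proof}

The degrees $0$, $1$ and $2$ are realised by diagonal matrices. An infinite semigroup has degree at least $1$, and no semigroup has degree strictly between $1$ and $2$, by Bergman's gap theorem \cite[Chapter 2]{KL}. So Corollary~\ref{cor:real} and Theorem~\ref{thm:degrees} determine all the degrees over $\Rmax$ and $\Zmax$ outside the interval $(2,3)$. Our construction cannot reach this interval, since the words $a_1^iya_1^\mu ya_1^j$ in Proposition~\ref{prop:slow} always contribute cubic growth.

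\begin{question}
Is there a finitely generated semigroup of tropical matrices whose degree lies strictly between $2$ and $3$?
\end{question}

\end{document}
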